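\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\maE{{\mathcal E}}
\def\maH{{\mathcal H}}
\def\maL{{\mathcal L}}
\def\maS{{\mathcal S}}
\def\pa{\partial}

\begin{document}

\title[A splitting principle for projective families]
{A splitting principle for gerbes and the index theorem for projective families}
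\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gerbe, twisted cohomology, family index, splitting principle.}
\subjclass{19K56, 19L50, 58J20.}

\begin{abstract}
We deduce the Benameur--Gorokhovsky index formula for projective families of
Dirac operators from the Atiyah--Singer theorem for ordinary families, by a
change of base which trivializes the gerbe and is injective on twisted
cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\maL$ be a unitary gerbe on the base of a smooth fibration
$\pi\colon M\to B$ with compact fibers. A projective family of operators on
$\pi$ consists of ordinary families, given over the sets of an open cover of
$B$, which agree on overlaps after tensoring with the line bundles of $\maL$.
Mathai, Melrose and Singer extended the family index theorem \cite{AS} to this
setting for torsion gerbes in \cite{MMS1} and for decomposable gerbes in
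\cite{MMS2}. Benameur and Gorokhovsky \cite{BG} computed the Chern character of
the index of a projective family of Dirac operators assuming only that
$\pi^*[\maL]\in H^3(M,\Z)$ is torsion. This is the condition for the twisted
bundles on which the operators act to exist.

The purpose of this paper is to give a short proof of their formula. The index
of a projective Dirac family $D$ on a twisted Clifford module $\maE$ belongs to
$K_0$ of the algebra $\Psi^{-\infty}_\maL(M|B;\maE)$ of twisted smoothing
operators. The Chern character in cyclic homology, followed by the
Mathai--Stevenson map $\Phi_{\nabla^\maH}$ of \cite{MS}, takes it to the twisted
cohomology $H^\bullet_\maL(B)$. The latter is defined using a formal variable
$u$ of degree $-2$.

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{main}
For a projective family $D$ of Dirac operators on a horizontally
$\maL$-twisted Clifford module $\maE$ over $\pi\colon M\to B$, with fibers of
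even dimension $k$, one has
\[
\left[\Phi_{\nabla^\maH}(\ch(\ind D^+))\right]=
\left[u^{-\frac k2}\int_{M|B}\widehat A\left(\frac{u}{2\pi i}R^{M|B}\right)
\Ch_\maL(\maE/\maS)\right]
\]
in $H^\bullet_\maL(B)$.
\end{theorem}

The base need not be compact, and $[\maL]$ may have infinite order. The notation
is recalled in Sections \ref{preliminaries} and \ref{Dirac operators}; see
Remark \ref{normalization} for the powers of $2\pi i$.

Our proof is a change of base. Suppose that $\maL$ is trivialized after
pull-back by a map $f\colon X\to B$. The trivialization has a curvature
$2$-form $\eta$, and $\xi\mapsto e^\eta f^*\xi$ maps the twisted cohomology of
$B$ to the ordinary cohomology of $X$. Over $X$ the family $D$ becomes an
ordinary family, and this map turns the formula above into that of Atiyah and
Singer. It is therefore enough to find an $X$ for which the map is injective.
We show in Theorem \ref{splitting} that there is always one. It consists of the
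pairs $(b,a)$, with $b\in B$ and $a$ a Hermitian matrix, such that $a$, twisted
by the cocycle of the gerbe at $b$, has a simple positive largest eigenvalue.
The eigenline trivializes the gerbe, and injectivity follows from the
Mayer--Vietoris principle.

The proof in \cite{BG} develops twisted superconnections, compares their Chern
character with that of the index through entire cyclic homology, and then uses
the heat kernel theorems of \cite{Bismut,BF}. That method is carried over to
foliations in \cite{BGL}. Mathai and Melrose \cite{MM} recover the formula from
a theorem in $K$-theory, for which they adapt the embedding proof to twisted
semiclassical operators. Here no part of a proof of the index theorem has to be
repeated in the twisted setting. The only index theorem we quote is the
untwisted cohomological formula of \cite{AS}, which is weaker than the theorem
of Bismut quoted in \cite{BG}. Our method gives neither the small time limit of
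the superconnection forms nor information about torsion in $K$-theory; Theorem
\ref{main} involves neither.

Section \ref{preliminaries} collects the definitions. In Section
\ref{splitting section} we construct $X$ and prove the splitting principle. In
Section \ref{Dirac} we match the untwisted case of Theorem \ref{main} with the
Atiyah--Singer theorem and conclude.

The work closest to Section \ref{splitting section} is that of Bunke, Schick
and Spitzweck \cite{BSS}, who embed twisted cohomology in the cohomology of the
gerbe regarded as a stack. The complex $\Omega^*(B)[x]$ used below, and its
comparison with the twisted de Rham complex, are theirs. Our manifold is a
finite-dimensional substitute for this stack, or for the bundle of projective
Hilbert spaces of \cite{ASe}, over which the classical index theorem can be
applied. Matrices twisted by a \v Cech cocycle go back to Raeburn and Taylor
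\cite{RT}. Testing twisted classes on manifolds where the twist is trivialized
is also the idea behind the geometric cycles of \cite{Wang}.

\section{Preliminaries}\label{preliminaries}

This section recalls from \cite{BG} the objects which appear in Theorem
\ref{main}. Forms and cohomology have complex coefficients.

\subsection{Gerbes and twisted bundles}

The gerbe $\maL$ is given by an open cover $(U_\alpha)$ of $B$, Hermitian line
bundles $\maL_{\alpha\beta}$ on $U_{\alpha\beta}=U_\alpha\cap U_\beta$, and
associative isometric products
$\mu\colon\maL_{\alpha\beta}\otimes\maL_{\beta\gamma}\to\maL_{\alpha\gamma}$.
We pass freely to refinements. We fix a connection on $\maL$, that is,
Hermitian connections $\nabla_{\alpha\beta}$ compatible with $\mu$ and
$2$-forms $\omega_\alpha$ with
$\nabla_{\alpha\beta}^2=\omega_\alpha-\omega_\beta$. The forms $d\omega_\alpha$
glue to a closed $3$-form $h$ on $B$.

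Let $f\colon X\to B$ be a smooth map. A twisted bundle $\maE$ on $X$ consists
of vector bundles $\maE_\alpha$ on $f^{-1}U_\alpha$ and isomorphisms
$\varphi_{\alpha\beta}\colon\maE_\alpha\otimes f^*\maL_{\alpha\beta}\to\maE_\beta$
compatible with $\mu$. For $f=\pi$ these are the horizontally twisted bundles.
A connection on $\maE$ is a family of connections $\nabla_\alpha$ for which the
$\varphi_{\alpha\beta}$ are parallel; a partition of unity shows that one
exists. The forms $\nabla_\alpha^2+f^*\omega_\alpha$ glue to the curvature
$\theta^\maE\in\Omega^2(X,\End\maE)$, and $[\nabla,\theta^\maE]=f^*h$.

By a \emph{trivialization} of $f^*\maL$ we mean a Hermitian twisted line bundle
$\Lambda$ on $X$ with a Hermitian connection. Its curvature is a scalar form
$\eta$ with $d\eta=f^*h$.

\subsection{Twisted cohomology}

Put $\varOmega=h/2\pi i$. Then $H^\bullet_\maL(B)$ is the homology of
$\Omega^*(B)[u]$ with the differential $ud+u^2\varOmega$. Both sides of Theorem
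\ref{main} have total degree $0$, which allows us to dispense with $u$. Let
$H^{ev}_h(B)$ be the even cohomology of $\Omega^*(B)$ with the differential
$d_h=d+h$. The map
\[
\kappa\colon\sum_j\xi_{2j}\longmapsto\sum_j\left(\frac u{2\pi i}\right)^j\xi_{2j},
\qquad \xi_{2j}\in\Omega^{2j}(B),
\]
identifies $H^{ev}_h(B)$ with $H^0_\maL(B)$. We work in $H^{ev}_h(B)$ and apply
$\kappa$ at the end.

For a trivialization of $f^*\maL$ with curvature $\eta$ we have
$d(e^\eta f^*\xi)=e^\eta f^*d_h\xi$. Hence there is a map
\begin{equation}\label{untwist}
H^{ev}_h(B)\longrightarrow H^{ev}(X),\qquad [\xi]\longmapsto[e^\eta f^*\xi].
\end{equation}

\subsection{Projective families and the analytic index}\label{analytic}

Let $\maE=\maE^+\oplus\maE^-$ be a twisted bundle on $M$. A fiberwise operator
commutes with functions on $B$, so it still acts after tensoring with a line
bundle pulled back from the base. A projective family is a collection of
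fiberwise pseudodifferential operators on the $\maE_\alpha$ which correspond in
this way under the $\varphi_{\alpha\beta}$. Projective families form an algebra
$\Psi_\maL(M|B;\maE)$. The smoothing ones form an ideal
$\Psi^{-\infty}=\Psi^{-\infty}_\maL(M|B;\maE)$ with a fiberwise trace
$\Tr\colon\Psi^{-\infty}\to C^\infty(B)$.

Let $F$ be an elliptic family of order $0$ from $\maE^+$ to $\maE^-$, with
parametrix $R$. Put $S_0=1-RF$, $S_1=1-FR$ and
\[
U=\begin{bmatrix}S_0&-(1+S_0)R\\F&S_1\end{bmatrix}.
\]
This operator is invertible, and
\begin{equation}\label{idempotent}
P=U\begin{bmatrix}1&0\\0&0\end{bmatrix}U^{-1}
=\begin{bmatrix}S_0^2&S_0(1+S_0)R\\FS_0&1-S_1^2\end{bmatrix}
\end{equation}
differs from $Q=\diag(0,1)$ by a smoothing family. By excision
$\ind F=[P]-[Q]$ is an element of $K_0(\Psi^{-\infty})$. A smoothing
perturbation of $F$ or of $R$ multiplies $U$ on the left by an invertible
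element of $1+\Psi^{-\infty}$, so it does not change $\ind F$. The index of an
elliptic family of positive order is that of an $F$ with the same symbol on the
cosphere bundle.

\subsection{Chern character of the index}\label{chern}

Fix a connection on $\maE$ and a horizontal distribution $\maH\subset TM$.
Differentiation along horizontal lifts gives connections $\nabla^\maH_\alpha$
on the bundles $\pi_*\maE_\alpha$ of fiberwise sections. The derivation
$\pa=[\nabla^\maH_\alpha,\cdot\,]$ of operator valued forms on $B$ and the
operator valued $2$-form $\theta=(\nabla^\maH_\alpha)^2+\omega_\alpha$ do not
depend on $\alpha$. They satisfy
\begin{equation}\label{identities}
\pa^2=[\theta,\cdot\,],\qquad \pa\theta=h,\qquad \Tr[a,a']=0,\qquad
\Tr\pa a=d\Tr a,
\end{equation}
where $a$ is smoothing. Integrating over the simplex $t_j\ge0$, $\sum t_j=1$,
set
\begin{gather*}
\langle a_0,\dots,a_n\rangle=\int_{\Delta^n}
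\Tr\left(a_0e^{-t_0\theta}\cdots a_ne^{-t_n\theta}\right)dt_1\cdots dt_n,\\
\Phi(A_0\otimes\dots\otimes A_n)=\langle A_0,\pa A_1,\dots,\pa A_n\rangle .
\end{gather*}
The exponentials are finite sums. This is the map of \cite{MS}; in the
untwisted case see also \cite{Gorokhovsky}. On the cyclic complex of
$\Psi^{-\infty}$, with boundaries $\mathsf b$ and $\mathsf B$, it satisfies
\begin{equation}\label{chainmap}
\Phi\circ(\mathsf b+\mathsf B)=d_h\circ\Phi .
\end{equation}
Only \eqref{identities} is needed for this. Indeed, \eqref{identities} shows
that $d_h\Phi(A_0\otimes\dots\otimes A_n)$ equals
\[
\langle\pa A_0,\dots,\pa A_n\rangle+\sum_{j=1}^n(-1)^{j-1}
\langle A_0,\pa A_1,\dots,[\theta,A_j],\dots,\pa A_n\rangle .
\]
The first term gives $\Phi\circ\mathsf B$ by cyclicity of the trace. The sum
gives $\Phi\circ\mathsf b$ because
$\int_0^te^{-s\theta}[\theta,A]e^{-(t-s)\theta}ds=Ae^{-t\theta}-e^{-t\theta}A$.

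The Chern character $\ch$ from $K_0$ to negative cyclic homology is the natural
homomorphism \cite[Chapter 8]{Loday} given on an idempotent $p$ by the cycle
\begin{equation}\label{cycle}
\Ch(p)=\tr p+\sum_{n\ge1}(-1)^n\frac{(2n)!}{n!}
\tr\left(\left(p-\tfrac12\right)\otimes p^{\otimes2n}\right).
\end{equation}
We obtain a homomorphism $\Phi\circ\ch\colon K_0(\Psi^{-\infty})\to H^{ev}_h(B)$.

\begin{remark}\label{normalization}
The left hand side of Theorem \ref{main} is $\kappa(\Phi(\ch(\ind D^+)))$. The
effect of $\kappa$ is to replace $\theta$ by $u\theta/2\pi i$ and to multiply
the $n$-th term of \eqref{cycle} by $(u/2\pi i)^n$. This gives the formulas of
\cite[Sections 2.1 and 3.4]{BG}, except that the constant $(2\pi i)^{-n}$ is
not displayed there. It has to be understood: without it the contributions of
$\mathsf b$ and $\mathsf B$ to \eqref{chainmap} would differ by a factor
$2\pi i$.
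\end{remark}

\section{The splitting principle}\label{splitting section}

\begin{theorem}\label{splitting}
Let $\maL$ be a unitary gerbe with connection on a manifold $B$. There are a
finite-dimensional manifold $X$, a smooth map $f\colon X\to B$ and a
trivialization of $f^*\maL$ for which the map \eqref{untwist} is injective.
\end{theorem}

\subsection{The manifold of simple eigenvalues}

We may assume that the cover $(U_\alpha)$ is finite and that every
$\maL_{\alpha\beta}$ is trivial. To arrange this, triangulate $B$ finely and,
for $0\le\alpha\le\dim B$, let $U_\alpha$ be the disjoint union of the open
stars, in the barycentric subdivision, of the barycenters of the
$\alpha$-simplices. Choose unit sections $s_{\alpha\beta}$ of
$\maL_{\alpha\beta}$ with $s_{\alpha\alpha}=1$ and
$s_{\beta\alpha}=s_{\alpha\beta}^{-1}$, and write
$\mu(s_{\alpha\beta}\otimes s_{\beta\gamma})=c_{\alpha\beta\gamma}s_{\alpha\gamma}$.
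The functions $c_{\alpha\beta\gamma}$ have modulus $1$ and satisfy
\begin{equation}\label{cocycle}
c_{\beta\alpha\gamma}=\overline{c_{\alpha\beta\gamma}},\qquad
c_{\alpha\beta\gamma}\,c_{\alpha\gamma\delta}=
c_{\alpha\beta\delta}\,c_{\beta\gamma\delta}.
\end{equation}

Fix a partition of unity $(\chi_\alpha)$ subordinate to $(U_\alpha)$ and an
integer $m$ with $2m>\dim B$. Let $V=\bigoplus_\alpha\C^{m+1}$, and write
Hermitian operators $a\in\Herm(V)$ in blocks $a_{\alpha\beta}$. For
$b\in U_\gamma$ define
\[
A_\gamma(b,a)=\bigl(\chi_\alpha(b)\,\chi_\beta(b)\,c_{\alpha\beta\gamma}(b)\,
a_{\alpha\beta}\bigr)_{\alpha,\beta}\in\Herm(V),
\]
a block being zero when $b\notin U_{\alpha\beta}$. This is a smooth function of
$(b,a)$. For $b\in U_{\gamma\delta}$ let $G_{\gamma\delta}(b)$ act on the
$\alpha$-th summand of $V$ by $c_{\alpha\gamma\delta}(b)$ if $b\in U_\alpha$,
and by $1$ otherwise. By \eqref{cocycle},
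\[
A_\delta=G_{\gamma\delta}A_\gamma G_{\gamma\delta}^{-1}.
\]
The eigenvalues of $A_\gamma$ are thus independent of $\gamma$. Let
$X\subset B\times\Herm(V)$ be the open set on which the largest eigenvalue is
positive and simple, and let $f\colon X\to B$ be the projection.

The corresponding eigenlines form a smooth line bundle $\Lambda_\gamma$ on
$f^{-1}U_\gamma$. A vector $z\in\Lambda_\gamma$ lies in the range of
$A_\gamma$, so $z_\alpha=0$ wherever $\chi_\alpha=0$. Hence $G_{\gamma\delta}$
restricts to a smooth isometry $\Lambda_\gamma\to\Lambda_\delta$, and by
\eqref{cocycle} we have
$G_{\delta\epsilon}G_{\gamma\delta}z=c_{\gamma\delta\epsilon}G_{\gamma\epsilon}z$.
So the maps $z\otimes s_{\gamma\delta}\mapsto G_{\gamma\delta}z$ make
$\Lambda=(\Lambda_\gamma)$ a twisted line bundle. With any Hermitian connection
it is a trivialization of $f^*\maL$. Let $\eta$ be its curvature.

\subsection{Local cohomology}

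Call an open set $W\subset B$ \emph{small} if some $\chi_\gamma$ is positive on
$W$ and if, for every $\alpha$, either $W\subset U_\alpha$ or
$\chi_\alpha|_W=0$. Every point has a small neighborhood, and open subsets of
small sets are small.

\begin{lemma}\label{local}
Let $W$ be small and contractible, with $\chi_\gamma>0$ on $W$. In degrees at
most $2m$ the cohomology of $f^{-1}W$ has the basis $c_1(\Lambda_\gamma)^j$,
$0\le j\le m$.
\end{lemma}

\begin{proof}
Multiply $a_{\alpha\beta}$ by $c_{\alpha\beta\gamma}(b)$ whenever
$W\subset U_{\alpha\beta}$. After this diffeomorphism of $W\times\Herm(V)$ we
have $A_\gamma=\chi a\chi$, where $\chi=\diag(\chi_\alpha(b))$. Consider the
open set
\[
Y=\{(b,[w])\in W\times\PP(V)\ |\ \chi w\neq0\}.
\]
Define $s\colon Y\to f^{-1}W$ and $r\colon f^{-1}W\to Y$ by
\[
s(b,[w])=\bigl(b,\,ww^*/|w|^2\bigr),\qquad r(b,a)=(b,[a\chi z]),
\]
where $z$ spans $\Lambda_\gamma$ at $(b,a)$. The map $s$ is well defined
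because $\chi ww^*\chi=(\chi w)(\chi w)^*$ has the top eigenvector $\chi w$.
This also shows that $rs=\mathrm{id}$ and that $s^*\Lambda_\gamma$ is
isomorphic to the tautological line bundle. The map $r$ is well defined because
$\chi a\chi z$ is a positive multiple of $z$.

If $sr(b,a)=(b,a')$, then $\chi a'\chi$ is a positive multiple of $zz^*$. Along
the segment from $a$ to $a'$ the largest eigenvalue therefore stays positive
and simple, with eigenvector $z$. Thus $s$ is a homotopy equivalence.

The complement of $Y$ in $W\times\PP(V)$ lies in the closed submanifold
$\{w_\gamma=0\}$, of real codimension $2m+2$. A map from a disk of dimension at
most $2m+1$ can be pushed off this submanifold by a small perturbation, so the
pair $(W\times\PP(V),Y)$ is $(2m+1)$-connected. Hence $Y$ has the cohomology of
$\PP(V)$ in degrees at most $2m$. Since $\dim_\C\PP(V)\ge m$, the lemma follows.
\end{proof}

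\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{splitting}]
For $W\subset B$ open, let $C(W)=\Omega^*(W)[x]$ be the differential graded
algebra obtained by adjoining a variable $x$ of degree $2$ with $dx=h$. Since
$d\eta=f^*h$, we have a morphism
\[
\tau\colon C(W)\longrightarrow\Omega^*(f^{-1}W),\qquad
\tau(x^j\xi)=\eta^jf^*\xi .
\]
Let $W$ be as in Lemma \ref{local}. Then $y=x-\omega_\gamma$ is closed and
$C(W)=\Omega^*(W)[y]$, so the cohomology of $C(W)$ is $\C[y]$. Moreover
$\tau(y)$ is the curvature of the ordinary line bundle $\Lambda_\gamma$. By the
lemma, $\tau$ is an isomorphism on cohomology in degrees at most $2m$. So its
mapping cone is acyclic in degrees less than $2m$.

Take a good cover of $B$ by small sets. Its generalized Mayer--Vietoris
sequence \cite[Proposition 8.5]{BT} is exact for both $W\mapsto C(W)$ and
$W\mapsto\Omega^*(f^{-1}W)$. The cone of $\tau$ over $B$ is therefore computed
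by the \v Cech double complex of the cones over the finite intersections. These
are acyclic in degrees less than $2m$, hence so is the cone over $B$.
Consequently
\begin{equation}\label{injective}
\tau\colon H^{2m}(C(B))\longrightarrow H^{2m}(X)\quad\text{is injective.}
\end{equation}

Denote by a subscript $[q]$ the component of total degree $q$. For
$q\ge\dim B$ the map $\xi\mapsto(e^x\xi)_{[q]}$ is a bijection from the forms
on $B$ of the parity of $q$ onto $C^q(B)$. Also $d(e^x\xi)=e^xd_h\xi$. Now let
$\xi$ be even and $d_h$-closed, with $e^\eta f^*\xi$ exact. Then
$(e^x\xi)_{[2m]}$ is a cocycle whose image $(e^\eta f^*\xi)_{[2m]}$ under
$\tau$ is exact. By \eqref{injective} there is an odd form $\zeta$ with
\[
(e^x\xi)_{[2m]}=d\,(e^x\zeta)_{[2m-1]}=(e^xd_h\zeta)_{[2m]},
\]
and so $\xi=d_h\zeta$.
\end{proof}

\section{Dirac operators and the index theorem}\label{Dirac}

\subsection{Dirac operators}\label{Dirac operators}

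Let the fibers of $\pi$ be closed oriented Riemannian manifolds of even
dimension $k$. The fiber metric and $\maH$ determine a connection
$\nabla^{M|B}$ on the vertical tangent bundle \cite[Section 10.1]{BGV}, with
curvature $R^{M|B}$. A twisted Clifford module is a $\Z_2$-graded Hermitian
twisted bundle $\maE$ on $M$ with a graded $*$-action $c$ of the Clifford
algebra of the vertical cotangent bundle. We give it a Hermitian connection
which is compatible with $c$ and $\nabla^{M|B}$. The Dirac operators of the
$\maE_\alpha$ then form an odd elliptic projective family $D$, and $D^+$ is its
component from $\maE^+$ to $\maE^-$.

Put $\theta^{\maE/\maS}=\theta^\maE-c(R^{M|B})$ and
$\str_{\maE/\maS}=2^{-k/2}\str(c(\Gamma)\,\cdot\,)$, where $\Gamma$ is the
chirality element. The forms in Theorem \ref{main} are given by
$\Ch_\maL(\maE/\maS)=\str_{\maE/\maS}\exp(-u\theta^{\maE/\maS}/2\pi i)$ and
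$\widehat A(R)=\det^{1/2}\bigl(\frac{R/2}{\sinh R/2}\bigr)$. Set
\[
I(\maE)=(2\pi i)^{-\frac k2}\int_{M|B}\widehat A(R^{M|B})\,
\str_{\maE/\maS}e^{-\theta^{\maE/\maS}} .
\]
This form is $d_h$-closed by the Bianchi identity. Since $\int_{M|B}$ lowers
degrees by $k$, the right hand side of Theorem \ref{main} is $\kappa[I(\maE)]$.
So the theorem states that
\begin{equation}\label{goal}
\Phi(\ch(\ind D^+))=[I(\maE)]\quad\text{in }H^{ev}_h(B).
\end{equation}

\subsection{Ordinary families}

In this subsection there is no gerbe: $E$ is an ordinary Clifford module on a
fibration $\pi\colon Z\to X$ as above, and $D$ is its Dirac family. Let $F$ be
a family of order $0$ with the same symbol as $D^+$ on the cosphere bundle. We
use the Atiyah--Singer theorem in the following form; see
\cite[Sections 2 and 5]{AS}, and \cite[Chapter 10]{BGV} for this normalization.

\begin{theorem}[Atiyah--Singer]\label{AS}
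Let $X$ be compact, possibly with boundary. Let $\psi$ be a smooth map from the
trivial bundle $\C^r$ to $\pi_*E^-$ such that
$(F,\psi)\colon\pi_*E^+\oplus\C^r\to\pi_*E^-$ is onto in each fiber. Then
$K=\Ker(F,\psi)$ is a vector bundle, and the curvature $\theta^K$ of any
connection on it satisfies
\[
[\tr e^{-\theta^K}]-r=[I(E)]\quad\text{in }H^{ev}(X).
\]
\end{theorem}

We have to check that the left hand side is the class defined in Section
\ref{chern}.

\begin{proposition}\label{ordinary}
For an ordinary family over any manifold $X$ one has
$\Phi(\ch(\ind D^+))=[I(E)]$ in $H^{ev}(X)$.
\end{proposition}

\begin{proof}
By de Rham's theorem a closed form is exact if it is exact on every compact
domain with smooth boundary. Both sides commute with restriction, so we may
assume that $X$ is compact.

We enlarge $\pi_*E$ by trivial bundles of finite rank, with the trivial
connection; in other words, we add a point to each fiber. Operators become
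block matrices, and the new blocks, which have smooth kernels, count as
smoothing. The identities \eqref{identities} still hold. So $\Phi\circ\ch$
extends to $K_0$ of the enlarged smoothing algebra, and we compute there.

Let $R$ be a parametrix of $F$. Approximating the kernel of $S_1=1-FR$
uniformly by finite sums of products of smooth sections, we write
\[
S_1=\psi\phi+T,\qquad \psi\colon\C^r\to\pi_*E^-,\qquad
\phi\colon\pi_*E^-\to\C^r,
\]
with $\psi$, $\phi$, $T$ smoothing and $\|T\|_{L^2}<1$ on each fiber. The
inverse of $1-T$ is $1+T+T(1-T)^{-1}T$, which is the identity plus a smoothing
family. As $FR+\psi\phi=1-T$, the family $F_1=(F,\psi)$ has the parametrix and
right inverse
\[
R_1=\begin{bmatrix}R\\ \phi\end{bmatrix}(1-T)^{-1}.
\]
Thus $p=1-R_1F_1$ is a smoothing idempotent with image $K=\Ker F_1$.

For $F_1$ and $R_1$ the idempotent \eqref{idempotent} is $\diag(p,1)$, so
$\ind F_1=[p]$. For $(F,0)$, with parametrix $R$ extended by zero, it is the
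direct sum of $P$ and the identity $1_r$ of $\C^r$. Since $F_1$ and $(F,0)$
differ by a smoothing family, we get $\ind F=[p]-[1_r]$.

Choose bundle maps $\iota\colon K\to\C^l$ and $\rho\colon\C^l\to K$ with
$\rho\iota=1$, and adjoin $\C^l$ as well. The smoothing families $\iota p$ and
$\rho$ have the products $\rho(\iota p)=p$ and $(\iota p)\rho=q$, where
$q=\iota\rho\in M_l(C^\infty(X))$ is an idempotent with image isomorphic to
$K$. Hence
\[
\ind F=[q]-[1_r].
\]
On the trivial summands $\theta=0$ and $\pa=d$. The simplex $\Delta^{2n}$ has
volume $1/(2n)!$, and $\tr(dq)^{2n}=0$ for $n\ge1$. Therefore
$\Phi(\Ch(1_r))=r$ and
\[
\Phi(\Ch(q))=\sum_{n\ge0}\frac{(-1)^n}{n!}\tr\left(q(dq)^{2n}\right)
=\tr e^{-\theta^K},
\]
where $\theta^K=q(dq)^2$ is the curvature of the connection $q\circ d$. Now
apply Theorem \ref{AS}.
\end{proof}

\subsection{The index theorem}

\begin{proof}[Proof of Theorem \ref{main}]
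Take $f\colon X\to B$, $\Lambda$ and $\eta$ from Theorem \ref{splitting}. Let
$Z=X\times_BM$, with projections $\pi'\colon Z\to X$ and $g\colon Z\to M$. Pull
back the fiber metric, the orientation and the horizontal distribution to $Z$.
Then $\nabla^{Z|X}=g^*\nabla^{M|B}$. In the bundles
\[
g^*\maE_\alpha\otimes\pi'^*\Lambda_\alpha^{-1}
\]
the factors $\maL_{\alpha\beta}$ cancel on overlaps, together with their
connections. So these bundles glue to an ordinary Clifford module $E$ on $Z$
with a Clifford connection.

Pulling back and tensoring with the identity of $\Lambda^{-1}$ gives a
homomorphism $A\mapsto A'$ from $\Psi_\maL(M|B;\maE)$ to the algebra of
ordinary families on $E$. It sends $D$ to the Dirac family $D'$ of $E$ and, by
\eqref{idempotent}, $\ind D^+$ to $\ind D'^+$. It commutes with $\pa$, and
$\Tr A'=f^*\Tr A$. Only the curvatures change. As $\Lambda_\alpha$ has
curvature $\eta-f^*\omega_\alpha$, the curvature of $\pi'_*E$ is
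$\theta'-\eta$, and
\[
\theta^{E/\maS}=g^*\theta^{\maE/\maS}-\pi'^*\eta .
\]
The form $\eta$ is central, and $\sum t_j=1$ in the definition of $\Phi$. Hence
\[
\Phi(\ch(\ind D'^+))=e^\eta f^*\Phi(\ch(\ind D^+)),\qquad
I(E)=e^\eta f^*I(\maE).
\]
By Proposition \ref{ordinary} the two sides of \eqref{goal} have the same image
under \eqref{untwist}. By Theorem \ref{splitting} they are equal. Applying
$\kappa$ we obtain
\[
\left[\Phi_{\nabla^\maH}(\ch(\ind D^+))\right]=
\left[u^{-\frac k2}\int_{M|B}\widehat A\left(\frac{u}{2\pi i}R^{M|B}\right)
\Ch_\maL(\maE/\maS)\right]. \qedhere
\]
\end{proof}

\end{document}
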